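# Size and shape exponents of enclaves in a rhyolitic magma: a mechanical test of chaotic mingling, applied to Lipari Island (Southern Italy)

Claude

*Autonomous unpublished manuscript*

**Abstract** Power-law distributions of enclave radius and axial ratio have been read as evidence of chaotic advection. We show, within slender-body theory, that the diagnostic quantity is the ratio of their exponents, $D_f/D_r$ (shape over size). Interfacial tension can thicken a low-viscosity enclave only at a bounded speed, for any slender outline and any history of stretching, cooling and break up. As a result, developed chaotic advection requires $D_f/D_r\le 1/2$ when $D_r\le2$, and this limit is attained. Steady simple shear gives $3/2$. For inviscid enclaves, fragment volumes are fixed by the initial outline and not by the flow. The exponents published for a Lipari dome give $1.46\pm0.21$. If they are true scaling exponents, they agree with simple shear and contradict developed chaotic advection. We also obtain a measure of finite strain whose error remains bounded after break up.

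## 1. Introduction

Enclaves record the flow of mingling magmas. *Holtz et al.* [2004] found power laws for the radius and the axial ratio of enclaves at Lipari, and inferred chaotic advection by analogy with mixing experiments [*Muzzio et al.*, 1991; *Ottino et al.*, 2000]. Fractal mingling structures in other lavas have been interpreted in the same way [*Perugini et al.*, 2003], whereas *Perugini et al.* [2007] regarded a fractal size distribution as inherited from the magma chamber. Enclave deformation and reorientation have also been studied numerically [*Sonali et al.*, 2026].

Three lines of mechanical work are closest to ours: (a) slender-body theory of single drops [*Taylor*, 1964; *Acrivos and Lo*, 1978; *Hinch and Acrivos*, 1980; *Khakhar and Ottino*, 1986], including the finding that a stretched thread forgets its initial thickness [*Janssen and Meijer*, 1993]; (b) statistics of drops in random flows, which assume ellipsoidal shapes and stop at the first break up [*Biferale et al.*, 2014; *Ray and Vincenzi*, 2018]; (c) the use of bubble size and elongation to separate simple from pure shear [*Rust et al.*, 2003; *Dingwell et al.*, 2016]. To our knowledge, none of these relates the two exponents measured on an outcrop.

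In this study, we derive bounds that hold for arbitrary slender outlines and through repeated break up. We convert them into a relation between the outcrop exponents that contains neither viscosity, strain rate nor interfacial tension, and we apply it to Lipari. No new measurements or simulations are reported.

## 2. Physical setting of the Lipari dome

The S. Nicola dome 2 (SND2) contains 12 vol.% of latitic enclaves in rhyolite. On a vertical section parallel to the transport direction, *Holtz et al.* [2004] measured the equal-area radius $r$ (0.02–18 cm) and the axial ratio $R_f$. Their exponents are

$$D_r=1.82\pm0.19,\qquad D_f=2.66\pm0.25 .$$

They adopted a host viscosity $\eta=3.2\cdot10^5$ Pa s, an enclave viscosity of $2.1\cdot10^2$ Pa s, a strain rate $\gamma=2.3\cdot10^{-6}$ s$^{-1}$, an interfacial tension $\sigma=8\cdot10^{-3}$ N/m and a density of 2300 kg/m³.

Two numbers derived from these inputs need correction. The viscosity ratio is $\lambda=6.6\cdot10^{-4}$, not $6\cdot10^{-2}$. The largest Reynolds number is $5.4\cdot10^{-10}$, not 5.3. The enclaves were therefore initially almost inviscid drops in a creeping flow, which is the setting of slender-body theory.

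## 3. The slender enclaves

Consider an enclave of local radius $w(z,t)$, half-length $L$, greatest radius $b$ and volume $4\pi a^3/3$, and let $Ca=\eta\gamma a/\sigma$. The host stretches along the enclave axis $z$ at a rate $e(t)$ of either sign. The accumulated stretch is $\Lambda(t)=\exp\int_0^te\,dt'$. We use the standard equations [*Acrivos and Lo*, 1978; *Khakhar and Ottino*, 1986]

$$w_t+ezw_z+\frac{ew}{2}=\frac{pw-\sigma}{2\eta},\tag{1}$$

$$p_z=\frac{8\lambda q}{w^4},\qquad q_z=w(pw-\sigma),\qquad q=0\ \text{at both tips}.\tag{2}$$

Here $p$ is the internal excess pressure, up to a term uniform in $z$, and $-\pi q/\eta$ is the pressure-driven volume flux. Equation (1) expresses the normal stress balance. Equations (2) express Poiseuille flow and conservation of volume.

The model assumes Newtonian magmas, $\lambda\ll1$, constant $\eta$ and $\sigma$, a locally linear flow, circular cross sections and no coalescence. We allow $\lambda(z,t)\ge\lambda_0$ to vary, as it does on cooling. Slenderness is expressed by $|w_z|\le s$. Between break ups we consider classical solutions. When $w$ vanishes at an interior point, each piece continues as a separate enclave.

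On an outcrop, $N(r)$ and $M(y)$ denote the numbers of sections per unit area with radius at least $r$ and axial ratio at least $y$. The exponents are defined by $N\propto r^{-D_r}$ and $M\propto y^{-D_f}$.

Any plane section of an enclave lies in a strip of width $2b$. Hence, whatever its orientation,

$$R_f\ge (r/2b)^2 .\tag{3}$$

If $R_f$ is diameter over least width, (3) follows because the area is at most their product. If $R_f=(I_1/I_2)^{1/2}$, with $I_1\ge I_2$ the principal second moments per unit area, it follows from $I_2\le b^2$ and $(I_1I_2)^{1/2}\ge r^2/4$. Equality in the last relation holds for ellipses.

## 4. Results

**Limits on capillary flow.** *At every point of every enclave,*

$$|q|\,p^2\le\frac{c\,\sigma^3}{\sqrt{\lambda_0}},\qquad c=\frac{25\sqrt5}{864}\approx0.0647,\tag{4}$$

$$pw\le(1+\varphi)\sigma,\qquad\text{where }\varphi>0\text{ solves}\quad\frac{\varphi^2}{2}+\frac{\varphi^3}{3}=\frac{c\,s}{\sqrt{\lambda_0}}.\tag{5}$$

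*At the widest point of a convex enclave, one may take $\varphi=1/2$ for any $\lambda\ge0$.*

Reversing $z$ reverses the sign of $q$, so we may choose that sign at any one point.

First, $p\ge\sigma/b$. Otherwise, take a point where $p<\sigma/b$ and $q\le0$. By (2), $q$ decreases strictly and $p$ cannot increase all the way to the right tip. Then $q$ cannot vanish there, a contradiction.

To prove (4), take $q(z_0)>0$ and let $z_1$ be the next zero of $q$ on the right. On $(z_0,z_1)$ we have $p_z>0$. The maximum of $w^5(\sigma-pw)$ over $w$ occurs at $w=5\sigma/6p$, so

$$-qq_z=\frac{p_z}{8\lambda}\,w^5(\sigma-pw)\le\frac{5^5}{6^6}\,\frac{\sigma^6p_z}{8\lambda_0p^5}.$$

Integration from $z_0$ to $z_1$ gives $q(z_0)^2/2\le(5^5/6^6)\,\sigma^6/[32\lambda_0p(z_0)^4]$, which is (4).

To prove (5), take a point $z_0$ with pressure $P$, radius $w_0$, $q\ge0$ and $f=Pw_0/\sigma-1>0$. Up to $z_1=z_0+(w_0-\sigma/P)/s$, the slope bound gives $w\ge w_0-s(z-z_0)\ge\sigma/P$. By (2), $q$ and $p$ are nondecreasing on this interval. Therefore

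$$q(z_1)\ge\frac1s\int_{\sigma/P}^{w_0}x(Px-\sigma)\,dx=\frac{\sigma^3}{sP^2}\left(\frac{f^2}{2}+\frac{f^3}{3}\right).$$

Since $p(z_1)\ge P$, (4) gives $f\le\varphi$.

For a convex enclave, suppose that $Pb>3\sigma/2$ at a widest point $z_0$, where $q\ge0$. Then $q>0$ just to the right, and $p\ge P$ up to the next zero $z_1$ of $q$. Thus

$$0=q(z_1)>\frac{\sigma}{2b}\int_{z_0}^{z_1}w(3w-2b)\,dz .$$

Change the variable of integration to $w$. By convexity, the weight $|dz/dw|$, set to zero below $w(z_1)$, is nondecreasing in $w$. The function $w(3w-2b)$ changes sign once, from negative to positive, and has zero integral over $(0,b)$. Any flat part at $w=b$ contributes positively. The integral is therefore nonnegative, a contradiction.

The constant $c$ cannot be lowered. For uniform $\lambda$, equations (1)–(2) have the classical solution

$$w=b\left(1-\frac{z^2}{L^2}\right),\quad q=\eta kzw^2,\quad p=5\eta k+\frac{\sigma-4\eta kb}{w},\quad \dot b=\frac{(k-e)b}{2},\tag{6}$$

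where $k=\sigma/[4\eta b(1+\beta)]$, $\beta=\lambda L^2/b^2$ and $b^2L=5a^3/4$. At its tips, $|q|p^2\sqrt\lambda/\sigma^3\to\beta^{5/2}/[4(1+\beta)^3]$, which equals $c$ at $\beta=5$.

For SND2, even $s=1$ gives $\varphi<1.6$.

**Width and finite strain.** *For an enclave of initial greatest radius $b_0$, and for every fragment descended from it,*

$$b(t)\le\frac{b_0}{\Lambda(t)^{1/2}}+\frac{\varphi\sigma}{2\eta}\int_0^t\left[\frac{\Lambda(t')}{\Lambda(t)}\right]^{1/2}dt' .\tag{7}$$

Indeed, (1) and (5) give $\dot b\le-eb/2+\varphi\sigma/2\eta$ for the upper derivative of $b$, and break up cannot increase $b$. Integration yields (7). The size of the parent enters only through the first term, which stretching erases.

Length behaves differently. Let $g$ be the volume-weighted root-mean-square axial distance from the centroid, taken over all fragments of one parent while they share the same linear flow. *Then*

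$$\left|\frac{g(t)}{\Lambda(t)}-g(0)\right|\le V\int_0^t\frac{dt'}{\Lambda(t')},\qquad V=\left(\frac c8\right)^{1/3}\frac{\sigma}{\eta\sqrt{\lambda_0}}\approx\frac{0.20\,\sigma}{\eta\sqrt{\lambda_0}}.\tag{8}$$

To prove this, divide the second equation in (2) by $p$ and integrate by parts over each fragment:

$$\int\frac{8\lambda q^2}{w^4p^2}\,dz=\int\left(w^2-\frac{\sigma w}{p}\right)dz\le\int w^2dz .$$

Put $j=q/\eta w^2$. Combining this inequality with (4) gives $\langle|j|^3\rangle\le V^3$, where brackets denote volume averages. Equations (1)–(2) imply $(w^2)_t+[(ez-j)w^2]_z=0$, so that

$$g\dot g=eg^2-\langle(z-\langle z\rangle)j\rangle .$$

Hölder's inequality gives $|\dot g-eg|\le V$, and (8) follows. No slope bound is needed here.

**Exponents in chaotic advection.** Chaotic advection stretches material lines exponentially. Choose a particle of enclave magma at random by volume, and let $\Lambda$ be the stretch of the successive enclaves that carry it. We assume only that, for some $C$ and $h>0$ and all $t'\le t$,

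$$\left\langle[\Lambda(t')/\Lambda(t)]^{1/2}\right\rangle\le Ce^{-h(t-t')/2},\tag{9}$$

whatever the parent size. Steady extension also satisfies (9), but steady simple shear does not. Averaging (7) gives

$$\langle b\rangle\le C\left[\langle b_0\rangle e^{-ht/2}+\frac{\varphi\sigma}{\eta h}\right].$$

We call the advection *developed* once the first term is the smaller. The time required grows only logarithmically with parent size. From then on, $\langle b\rangle\le W=2C\varphi\sigma/\eta h$.

Averaged over parallel sections, area fractions equal volume fractions. By (3), the area-weighted mean over an outcrop therefore satisfies

$$\left\langle rR_f^{-1/2}\right\rangle_{\rm area}\le2W .\tag{10}$$

Now suppose that $N(r)=N_0(r/r_0)^{-D_r}$ for $r_0\le r\le r_1$, and that $M(y)\le KN_0y^{-D_f}$ for $y\ge1$. Let $\theta$ be $\pi r_1^2N(r_1)$ divided by the area fraction of enclaves. *If $\theta r_1\ge4W$, then*

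$$2D_f\ln\frac{\theta r_1}{4W}\le D_r\ln\frac{r_1}{r_0}+\ln2K .\tag{11}$$

By Markov's inequality, enclaves with $b>2W/\theta$ supply at most a fraction $\theta/2$ of the enclave area. They thus supply at most half of the sections with $r\ge r_1$. By (3), the remaining ones have $R_f\ge(\theta r_1/4W)^2$. Hence $N(r_1)/2\le KN_0(\theta r_1/4W)^{-2D_f}$, which is (11).

If $D_r\le2$ and the largest sections are comparable to $r_1$, integration of the size distribution gives $1/\theta=O(\ln(r_1/r_0))$. Letting the scaling range $r_1$ grow with $r_0$, $K$ and $W$ fixed, we obtain

$$\boxed{D_f\le D_r/2\quad\text{in developed chaotic advection.}}\tag{12}$$

No rule for the number or sizes of fragments has been assumed.

**Exact exponents.** Suppose that slender enclaves derive from one reference shape, with length proportional to $a^{1+m}$ and transverse dimensions proportional to $a^{1-m/2}$. Let their number density be proportional to $a^{-D_3-1}$, and cut them parallel to their axes.

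The chance of cutting an enclave is proportional to its width. Sections therefore have density proportional to $a^{-\delta-1}da\,d\zeta$, where $\delta=D_3-1+m/2$ and $\zeta$ is the scaled offset of the cut. To leading order in slenderness, $r=a^{1+m/4}\hat r(\zeta)$ and $R_f=a^{3m/2}\hat R(\zeta)$. The functions $\hat r$ and $\hat R$ are bounded for spindle shapes such as (6), and we assume this of the reference shape. Integration over $a$ and $\zeta$ gives

$$D_r=\frac{4\delta}{4+m},\qquad D_f=\frac{2\delta}{3m},\qquad\frac{D_f}{D_r}=\frac{4+m}{6m}.\tag{13}$$

The size distribution cancels from the ratio. Scatter in the prefactors that is independent of size changes only the amplitudes, provided that the corresponding moments are finite.

*(a) Random stretching.* For $\lambda=0$, solution (6) gives the linear equation $\dot b=-eb/2+\sigma/8\eta$. In an isotropic, rapidly varying Gaussian flow in $d$ dimensions, $\ln\Lambda$ is a Brownian motion with drift $h_L$, the Lyapunov exponent, and variance $2h_L/d$ per unit time [*Falkovich et al.*, 2001]. This flow satisfies (9) with $C=1$ and $h=h_L(1-1/2d)$.

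*Dufresne* [1990] showed that, for standard Brownian motion $B_t$ and $\nu>0$, the integral $\int_0^\infty e^{-\nu t-\kappa B_t}dt$ is distributed as $2/(\kappa^2\Gamma)$, with $\Gamma$ a unit-scale gamma variable of shape $2\nu/\kappa^2$. Taking $\nu=h_L/2$ and $\kappa^2=h_L/2d$, we find the stationary laws

$$b=\frac{d\,\sigma}{2\eta h_L\Gamma},\qquad\frac Lb=10\left(\frac{\eta h_La}{\sigma}\right)^3\left(\frac\Gamma d\right)^3,\qquad\Gamma\text{ of shape }2d .\tag{14}$$

The width is independent of $a$, so $m=2$ and $D_f/D_r=1/2$. The limit (12) is therefore attained. Steady extension, with $b=\sigma/4\eta e$, gives the same ratio.

At fixed size, (14) has no power-law tail in $L/b$. It differs in this respect from ellipsoidal models with a constant relaxation time [*Biferale et al.*, 2014; *Ray and Vincenzi*, 2018], because the relaxation rate $k$ increases as a slender enclave thins.

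*(b) Steady simple shear.* An enclave now lies within an angle of order $b/L$ of the flow direction $x$, and (1) no longer applies. For $\lambda=0$, scale $x$ by $aCa^{1/2}$ and the transverse coordinates by $b_*=aCa^{-1/4}$, and put $\varepsilon=Ca^{-3/4}$. Scale the axial velocity $u$ by $\gamma b_*$, the transverse velocity $\mathbf v$ by $\varepsilon\gamma b_*$, and pressure by $\varepsilon\eta\gamma$. With $\nabla$ the transverse gradient, the leading-order Stokes equations in the host are

$$\nabla^2u=0,\qquad\nabla^2\mathbf v=\nabla p,\qquad u_x+\nabla\cdot\mathbf v=0 .$$

On the interface $F=0$, with transverse curvature $\kappa_\perp$ and internal pressure $P$,

$$uF_x+\mathbf v\cdot\nabla F=0,\qquad\nabla u\cdot\nabla F=0,$$

$$[(P-p)\mathbf I+\nabla\mathbf v+\nabla\mathbf v^T]\nabla F+F_x\nabla u=\frac{\sigma}{\varepsilon\eta\gamma b_*}\,\kappa_\perp\nabla F .$$

The last coefficient equals one, the volume is $4\pi/3$, and the far field is a unit shear. No parameter remains, so one scaled shape serves for all sizes and $m=1/2$.

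This is the scaling of *Hinch and Acrivos* [1980]. We take the existence of the steady shape from their calculation for circular cross sections, $L/a=3.45\,Ca^{1/2}$, which *Rust and Manga* [2002] confirmed experimentally. For sections parallel to the flow and gradient directions, (13) gives

$$\boxed{D_f=\tfrac32D_r\quad\text{in steady simple shear,}}\qquad D_3=\frac{9D_r+6}{8}=\frac{3(D_f+1)}{4}.\tag{15}$$

**Fragment volumes.** *For $\lambda=0$ and an initial outline with finitely many necks, the succession of break ups and the volumes of all fragments are the same for every history $e(t)$. The flow determines only when each break up occurs.*

Put $\xi=z/\Lambda$, $\rho=w\Lambda^{1/2}$ and $\tau=(\sigma/2\eta)\int_0^t\Lambda^{1/2}dt'$. The pressure is uniform in each enclave, and (1)–(2) become

$$\rho_\tau=\Pi\rho-1,\qquad\Pi=\int\rho\,d\xi\Big/\int\rho^2d\xi .$$

The flow has disappeared. The solution is $\rho=\alpha\,(\rho_0-H)_+$, where $\rho_0$ is the initial outline, $\alpha_\tau=\Pi\alpha$ and $H_\tau=1/\alpha$.

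Break up occurs when $H$ reaches an interior minimum of $\rho_0$. The volume divides in proportion to $\int(\rho_0-H)_+^2d\xi$ over the resulting intervals. Each piece then continues with its own $\alpha$ and $H$, so induction gives the statement. This extends to arbitrary histories and to the whole cascade the known role of an initial waist [*Hinch*, 1980] and the memory of initial shape in inviscid pinch-off [*Doshi et al.*, 2003].

Any finite list of fragment volumes can be produced. Take a tapered thread of radius $H_0$ carrying adjoining parabolic swellings of heights $h_i(\xi)$, with $\int h_i^2d\xi$ in the desired proportions. All the swellings separate at $H=H_0$, and none breaks again.

## 5. Discussion and conclusions

The predictions compare with SND2 as follows. The published uncertainties are treated as independent.

| | $D_f/D_r$ | $D_f$ for $D_r=1.82\pm0.19$ |
|---|---|---|
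| Developed chaotic advection | $\le1/2$ | $\le0.91\pm0.10$ |
| Steady extension | $1/2$ | $0.91\pm0.10$ |
| Steady simple shear | $3/2$ | $2.73\pm0.29$ |
| **SND2** | $1.46\pm0.21$ | $2.66\pm0.25$ |

The measured $D_f$ exceeds the chaotic limit by $1.75\pm0.27$. Simple shear predicts it with no adjustable parameter. Equation (15) gives $D_3=2.80\pm0.21$ from the radii and $2.75\pm0.19$ from the axial ratios, so a single size distribution accounts for both power laws. We have read the published counts as cumulative. If both are counts in equal linear bins, each exponent falls by one, the excess is $1.25\pm0.27$, and the ratio is $2.0\pm0.6$.

The size distribution alone cannot identify the flow. In the inviscid limit, any stretching history can yield any distribution from a suitable initial outline. This gives mechanical support to the inheritance proposed by *Perugini et al.* [2007].

The value $Ca\approx0.29$ of *Holtz et al.* [2004] marks the onset of measurable elongation, which is distinct from break up. With the corrected $\lambda$, the classical thresholds are $0.148\lambda^{-1/6}\approx0.5$ in extension [*Acrivos and Lo*, 1978] and $0.054\lambda^{-2/3}\approx7$ in simple shear [*Hinch and Acrivos*, 1980].

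We have not proved that the SND2 flow was non-chaotic, for three reasons.

First, (12) and (15) are asymptotic, and (15) requires $1\ll Ca\ll\lambda^{-2/3}$. The deformed SND2 enclaves span less than two decades in radius, and many are not slender. Over this range, the constants in (11) do not exclude a crossover that mimics a power law. In that case, however, the power law would be no evidence of scale invariance. Inequality (10) offers a test without fitted slopes, but it needs the individual measurements, which we did not have.

Second, the chaotic bound assumes circular cross sections. This approximation changes the break up threshold in plane extension by only 2% [*Hinch and Acrivos*, 1979], but it does not cover sheet-like bodies, tight folds or chaotic episodes too short to become developed.

Third, we have retained the Newtonian, capillary description of *Holtz et al.* [2004]. A centimetre enclave equilibrates thermally in minutes, whereas $\eta a/\sigma$ is several days. Capillary control thus requires the latite to remain mobile after equilibration, which is not established for SND2. Moreover, their strain rate and emplacement time imply a total strain of one, whereas the steady shear shape needs a strain of order $L/b$. The shearing would have had to precede emplacement.

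Within slender-body theory, we reach four conclusions: (1) capillary thickening has a bounded speed, so sustained stretching erases the dependence of enclave width on parent size; (2) developed chaotic advection gives $D_f/D_r\le1/2$ for $D_r\le2$, whereas steady simple shear gives $3/2$, the value found at Lipari within error; (3) the fragment volumes of inviscid enclaves record the initial outline rather than the flow; (4) a train of fragments of known initial extent still measures finite strain, with the error given by (8).

**References**

Acrivos, A., and T. S. Lo (1978), *J. Fluid Mech.*, 86, 641.

Biferale, L., C. Meneveau, and R. Verzicco (2014), *J. Fluid Mech.*, 754, 184; arXiv:1409.0918.

Dingwell, D. B., et al. (2016), *Solid Earth*, 7, 1383.

Doshi, P., et al. (2003), *Science*, 302, 1185.

Dufresne, D. (1990), *Scand. Actuar. J.*, 1990, 39.

Falkovich, G., K. Gawędzki, and M. Vergassola (2001), *Rev. Mod. Phys.*, 73, 913.

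Hinch, E. J. (1980), *J. Fluid Mech.*, 101, 545.

Hinch, E. J., and A. Acrivos (1979), *J. Fluid Mech.*, 91, 401.

Hinch, E. J., and A. Acrivos (1980), *J. Fluid Mech.*, 98, 305.

Holtz, F., S. Lenné, G. Ventura, F. Vetere, and P. Wolf (2004), *Geophys. Res. Lett.*, 31, L24611.

Janssen, J. M. H., and H. E. H. Meijer (1993), *J. Rheol.*, 37, 597.

Khakhar, D. V., and J. M. Ottino (1986), *J. Fluid Mech.*, 166, 265.

Muzzio, F. J., M. Tjahjadi, and J. M. Ottino (1991), *Phys. Rev. Lett.*, 67, 54.

Ottino, J. M., P. DeRoussel, S. Hansen, and D. V. Khakhar (2000), *Adv. Chem. Eng.*, 25, 105.

Perugini, D., G. Poli, and R. Mazzuoli (2003), *J. Volcanol. Geotherm. Res.*, 124, 255.

Perugini, D., L. Valentini, and G. Poli (2007), *J. Volcanol. Geotherm. Res.*, 166, 193.

Ray, S. S., and D. Vincenzi (2018), *J. Fluid Mech.*, 852, 313; arXiv:1712.07885.

Rust, A. C., and M. Manga (2002), *J. Colloid Interface Sci.*, 249, 476.

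Rust, A. C., M. Manga, and K. V. Cashman (2003), *J. Volcanol. Geotherm. Res.*, 122, 111.

Sonali, P., A. Choudhury, and U. Dutta (2026), arXiv:2611.05575.

Taylor, G. I. (1964), *Proc. 11th Int. Congr. Appl. Mech.*, Munich, 790.
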